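\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\mathop{\mathrm{div}}}

\begin{document}

\title{Free vortices in the Berezinskii-Kosterlitz-Thouless theory
at arbitrary vortex density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The density $n_f(r)$ of vortices that are free on the scale $r$ is defined as
the smallest density left unpaired by any pairing rule of range $r$.
Rigorous bounds on $n_f$ are derived for the two-dimensional lattice Coulomb gas
without expanding in the vortex density.
(a)~The pair fugacity $y^2\propto r^2n_f$ is bounded at every temperature and
core energy. (b)~Wherever test charges are screened, it does not tend to zero.
For the Villain model it stays between two multiples of $\sqrt{T}/q$ at large
$r$ in the entire high-temperature phase, where $q^2$ is the coupling constant.
(c)~At low temperature it vanishes at least as a power of $r$.
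These results establish the exponent of the high-temperature fixed point proposed
by Timm and show that its temperature-independent amplitude cannot be attained by
a local rule. Locality is essential: a global search leaves only a density
$O(e^{-cr^2})$ without a partner within distance $r$, at any temperature.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Superfluid films and planar magnets lose their stiffness at the
Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{BKT}. In the standard
picture, vortices and antivortices with the interaction $q^2\ln r$ form pairs
below the transition temperature $T_c$, while some of them are free above $T_c$.
A configuration of vortices does not, however, say which of them belong together.
The distinction between bound and free vortices therefore depends on a pairing
rule, and simulations use several \cite{Num}.

Timm \cite{Timm} made the rule part of the theory. He formed the smallest pairs
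first and estimated, treating the pairs as independent, the probability that a
new pair is consistent with this order. This adds a term $-2\pi^2y^3$ to the
Kosterlitz equation for the fugacity $y$. The fugacity then stays bounded, and
above $T_c$ it flows to $y=1/\pi$. Equivalently, the density of vortices and
antivortices in pairs larger than $r$ tends to
\begin{equation}
\frac{2\pi y^2}{r^2}=\frac{2}{\pi r^2},
\label{timm}
\end{equation}
whatever the temperature and the core energy. The derivation is approximate,
and it is least controlled at high density, where it matters most.

Much has since been proved about correlation functions. Fr\"ohlich and Spencer
\cite{FS,KP} established the low-temperature phase, and Falco \cite{Falco}
constructed the transition line at small activity. A recent preprint \cite{OAI}
obtains the Gaussian scaling limit and the universal jump for the height model
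dual to the Villain model. Lammers \cite{Lam1,Lam2} and D'Alimonte and Lammers
\cite{DL} proved exponential screening for the Villain model at all $T>T_c$.
Less is known about the pairs themselves. The closest work is that of Boursier
and Serfaty \cite{BS}, who use the smallest-first rule to analyze dipoles and
multipoles in the continuum gas with small cores. The same rule has been studied
for independent points \cite{HPPS}, and optimal matchings have been studied for
point processes with suppressed density fluctuations \cite{Hyp}. To our knowledge,
none of these results determines the density of unpaired vortices in the
screening phase.

In the following sections we optimize over all pairing rules of range $r$ and
bound the remaining density $n_f(r)$ from both sides. The main result is that
screening is incompatible with local pairing. For the Villain model it gives
\begin{equation}
c\,\frac{\sqrt T}{q\,r^2}\le n_f(r)\le C\,\frac{\sqrt T}{q\,r^2}
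\qquad\mbox{for all $T>T_c$ and large $r$},
\label{main}
\end{equation}
with absolute constants $c,C>0$. At low temperature $n_f$ decays with a larger
power. The view that an insulator is distinguished by locality goes back to Kohn
\cite{Kohn}, and the link between screening and sum rules is reviewed in
Ref.~\cite{Martin}. Our proof uses reflection positivity to carry two test charges
around each other. The results and their limits are collected in
Sec.~\ref{sec:disc}.

\section{Pairing rules and vorticity fluctuations}
\label{sec:model}

We place the vortices on a periodic $L\times L$ square lattice of unit spacing.
Here $L$ is a power of two, and $L\ge100r$ whenever a scale $r$ is considered.
We write $|x|$ for the maximum norm, $(f,g)=\sum f g$ and $\|f\|^2=(f,f)$.
A configuration is an integer vorticity $\rho_x$ with zero sum. Its weight is
\begin{equation}
\prod_x\lambda(\rho_x)\,\exp\Big[-\frac b2(\rho,G\rho)\Big],
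\qquad b=\frac{2\pi q^2}{T},
\label{weight}
\end{equation}
where $G$ is the inverse of the lattice operator $-\Delta$ on neutral functions.
The core weight $\lambda$ is any bounded, even, non-negative function with
$\lambda(0)=1$ that does not vanish at all other integers. The Villain model has
$\lambda\equiv1$. The hard-core gas has $\lambda(\pm1)=z$, with arbitrary $z>0$,
and $\lambda(n)=0$ for $|n|>1$. Unless stated otherwise, constants $c,C$ may
depend on $b$ and $\lambda$, but not on $r$, $L$ or the pairing rule.

A {\it pairing rule of range\/} $r$ specifies the number $N_{xy}$ of pairs with
the vortex at $x$ and the antivortex at $y$. No vortex or antivortex may be used
twice. We require that $N_{xy}=0$ for $|x-y|>r$ and that $N_{xy}$ depend only on
the vorticity within distance $r$ of $x$. No symmetry is required. The unpaired
vorticity is $u_x=\rho_x-\sum_y(N_{xy}-N_{yx})$, and we define
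\begin{equation}
n_f(r)=\min_{\text{rules of range }r}\ \frac1{L^2}\sum_x\langle|u_x|\rangle .
\label{nf}
\end{equation}
Rules that use independent random numbers cannot do better, since we may
condition on these numbers.

The interaction becomes local if the electric field is kept as a variable
\cite{MR}. Let $J_{xy}=-J_{yx}$ be a real flow on the bonds, with
$(\dv J)_x=\sum_yJ_{xy}$. For a real neutral distribution $\sigma$ of test
charges we use the weight
\begin{equation}
\prod_x\lambda(\rho_x)\,e^{-b\|J\|^2/2}\qquad\mbox{on the set}\qquad
\dv J=\rho+\sigma .
\label{field}
\end{equation}
For $\sigma=0$, integration over $J$ returns Eq.~(\ref{weight}), and we keep the
notation $\langle\cdot\rangle$. Let $[\sigma;F]$ be the integral of $F(\rho,J)$
with the weight (\ref{field}), divided by the partition function for $\sigma=0$.
A shift of $J$ gives
\begin{equation}
[\sigma;F]=e^{-b(\sigma,G\sigma)/2}\,
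\big\langle F(\rho,J-\nabla G\sigma)\,e^{-b(\rho,G\sigma)}\big\rangle .
\label{shift}
\end{equation}

A {\it mirror\/} is a line parallel to an axis that bisects bonds. Together with
the line opposite to it, it cuts the torus in two. Let $\theta$ be the reflection
in the mirror and let $\Theta$ combine it with charge conjugation,
\[
\rho_x\to-\rho_{\theta x},\qquad \sigma_x\to-\sigma_{\theta x},\qquad
J_{xy}\to J_{\theta y,\theta x}.
\]
This map preserves the weight and fixes the flows on the bisected bonds. Given
these flows, the weight is a product over the two halves. The model is thus
reflection positive for every $\lambda$. To avoid conditioning on the constraint
in Eq.~(\ref{field}), one may replace it by the factors
$\exp[-(\dv J-\rho-\sigma)_x^2/2\varepsilon]$, sum over all integer $\rho$, and let
$\varepsilon\to0$ at the end. All integrals used below are Gaussian in $J$ and
converge in this limit, because $\sigma$ is always neutral.

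Reflection positivity implies the chessboard estimate \cite{FILS}. If each
$f_x\ge0$ depends only on $\rho_x$ and the four flows at $x$, then
\begin{equation}
\Big\langle\prod_xf_x\Big\rangle\le\prod_x\big\langle\hat f_x\big\rangle^{1/L^2},
\label{chess}
\end{equation}
where $\hat f_x$ is the product of the $L^2$ copies of $f_x$ obtained by repeated
application of the maps $\Theta$. (If $\rho_x$ is multiplied by $(-1)^{x_1+x_2}$
and the bonds are oriented from even to odd sites, $\Theta$ is an ordinary
reflection.) We need three consequences.

First, take $\ln f_x=\frac12\sum_{i=1,2}v^i_x(J_{x-e_i,x}+J_{x,x+e_i})$. The map
$\Theta$ preserves flows normal to the mirror and reverses flows parallel to it.
Hence $\hat f_x=e^{(J,\omega)}$, where the horizontal component of $\omega$ is
$\pm v^1_x$, alternating from row to row, and the vertical component is
$\pm v_x^2$, alternating from column to column. This $\omega$ has no divergence,
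so a shift of $J$ gives $\langle\hat f_x\rangle=e^{\|\omega\|^2/2b}$ exactly. The
right-hand side of Eq.~(\ref{chess}) is therefore
$\exp[\sum_{x,i}(v^i_x)^2/2b]$.

Now let $g$ be a real function on the plaquettes, and let $(Ag)_x$ be its mean
over the four plaquettes at $x$. Choose $v_x^i$ as minus the mean of the two
differences of $g$ in direction $i$ among these plaquettes. Then
$\sum_x\ln f_x=-(J,\nabla Ag)=(\rho,Ag)$ and $\sum(v^i_x)^2\le\|\nabla g\|^2$.
We obtain
\begin{equation}
\big\langle e^{(\rho,Ag)}\big\rangle\le e^{\|\nabla g\|^2/2b},\qquad
\big\langle(\rho,Ag)^2\big\rangle\le\frac{\|\nabla g\|^2}{b}.
\label{gauss}
\end{equation}
For positive-definite $\lambda$ such bounds are classical and hold without the
average $A$ \cite{FP}. With $A$ they hold for every core weight.

Second, take $f_x=\exp(\frac b8\sum_yJ_{xy}^2)$. Then $\langle\hat f_x\rangle$ is
the ratio of the partition functions of Eq.~(\ref{field}) at $b/2$ and at $b$.
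The divergence-free flows have dimension $L^2+1$, and
$(\rho,G\rho)\ge\|\rho\|^2/8$. The ratio is thus at most
$2^{(L^2+1)/2}[\sum_n\lambda(n)e^{-bn^2/32}]^{L^2}$. For every set $S$ of sites
it follows that
\begin{equation}
\Big\langle\exp\Big(\frac b8\sum_{x\in S}\sum_yJ_{xy}^2\Big)\Big\rangle\le C^{|S|}.
\label{mom}
\end{equation}
In particular, all moments of $J_{xy}$ and $\rho_x$ are bounded uniformly in $L$.

Third, take $f_x=e^{-\gamma|\rho_x|}$. Choose $n\ne0$ with $\lambda(n)>0$, cover
the lattice by dimers, and place dipoles $\pm n$ on any $k$ of them. Since
$(\rho,G\rho)$ is the least value of $\|J\|^2$ with $\dv J=\rho$, it is at most
$kn^2$. The sum of the weights (\ref{weight}) is therefore at least
$[1+\lambda(n)^2e^{-bn^2/2}]^{L^2/2}$. With the factor $\hat f_x$ inserted, the sum
is at most $[\sum_n\lambda(n)e^{-\gamma|n|}]^{L^2}$, and this bracket tends to one
for $\gamma\to\infty$. For a sufficiently large $\gamma$ we find
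\begin{equation}
\Big\langle\exp\Big(-\gamma\sum_{x\in S}|\rho_x|\Big)\Big\rangle\le e^{-c|S|}.
\label{dens}
\end{equation}

\section{Geometric bound at high vortex density}
\label{sec:geo}

Let $r\ge2$ and let $\ell$ be the power of two with $r/4<\ell\le r/2$. Divide the
lattice into blocks of $\ell\times\ell$ sites, with corners at plaquette centres.
The net vorticity of a block can grow with $\ell$, so it is not sufficient to pair
the vortices within blocks. We share them among the corners instead.

Let $\chi_i$ be the continuous function that is bilinear in each block, equals one
at the corner $i$, and vanishes at all other corners. These functions are
non-negative and add up to one. On the sites, $\chi_i=Ag_i$, where $g_i$ is the
restriction of $\chi_i$ to the plaquette centres. Direct summation gives
$\|\nabla g_i\|^2=4(2\ell^2+1)/3\ell^2\le4$. Equation (\ref{gauss}) then yields
\begin{equation}
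\langle|(\rho,\chi_i)|\rangle\le2b^{-1/2},
\label{corner}
\end{equation}
independently of $\ell$.

In each block, give corner $i$ the share $\sum_x\max(\rho_x,0)\chi_i(x)$ of the
vortices. Round the four shares up or down so that their sum is preserved, and
assign the vortices to the corners accordingly, in a fixed order. Do the same for
the antivortices. Finally, form as many pairs as possible among the particles
assigned to each corner, again in a fixed order. The fate of a vortex is decided
within the $3\times3$ blocks around it, so this rule has range $2\ell\le r$.

Each corner receives eight rounded shares. It is thus left with at most
$|(\rho,\chi_i)|+8$ unpaired particles. There is one corner per area $\ell^2$, and
Eq.~(\ref{corner}) gives
\begin{equation}
r^2n_f(r)\le128+32\,b^{-1/2}
\label{upper}
\end{equation}
for all temperatures and all core weights.

It is instructive to drop the requirement of locality and keep only the condition
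$|x-y|\le r$. Let $\Phi_{BB'}$ be the total flow $J$ from a block $B$ into an
adjacent block $B'$, and let $W_B$ be the sum of $|J|$ over the bonds leaving $B$.
The net vorticity of $B$ is $\sum_{B'}\Phi_{BB'}$. Call $B$ good if
$\sum_{x\in B}|\rho_x|\ge3W_B$. A good block contains at least $W_B$ vortices. Let
it lend the amount $\max(\Phi_{BB'},0)$ of them, which may be fractional, to each
neighbour $B'$. If all blocks were good, they would all become neutral. In general
the absolute imbalances add up to at most $2\sum_{B\text{ bad}}W_B$.

Pairing proportionally within each block now gives a fractional matching with
pairs shorter than $2\ell$. In a bipartite graph there is an integer matching that
is at least as large. For a small constant $a>0$, Eq.~(\ref{dens}) bounds the
probability of $\sum_B|\rho_x|\le a\ell^2$ by $e^{-c\ell^2}$. Equation (\ref{mom})
gives $\langle e^{W_B}\rangle\le C^\ell$, so the probability of $3W_B>a\ell^2$ is
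at most $Ce^{-c\ell^2}$. A block is therefore bad with probability at most
$Ce^{-c\ell^2}$. By the Schwarz inequality, the best global pairing leaves a
density
\begin{equation}
n_{\text{global}}(r)\le Ce^{-cr^2}
\label{global}
\end{equation}
at every temperature.

\section{Polarization and screening of test charges}
\label{sec:pol}

We now show that no local rule improves on the power in Eq.~(\ref{upper}) if the
gas screens. The idea is that a local rule defines a local polarization, which
cannot respond to a screened test charge. The screening cloud must then consist of
unpaired vortices.

Let $r$ be even. Let $\tilde s_a$ be a unit charge spread uniformly over the
$r\times r$ plaquettes centred at the site $a$, and put $s_a=A\tilde s_a$. We can
move $\tilde s_{a}$ to $\tilde s_{a'}$ first horizontally and then vertically. This
flow is at most $1/r$ on each bond and has total mass $|a-a'|_1$, where
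$|\cdot|_1$ is the sum norm. Thus
\begin{equation}
\big(\tilde s_a-\tilde s_{a'},G(\tilde s_a-\tilde s_{a'})\big)\le|a-a'|_1/r .
\label{energy}
\end{equation}
The same bound holds for $s_a-s_{a'}$, since $A$ is a contraction commuting with
$G$. Applying Eq.~(\ref{gauss}) to a multiple of $G(\tilde s_a-\tilde s_{a'})$, we
get for real $t$
\begin{equation}
\big\langle e^{tb(\rho,G(s_a-s_{a'}))}\big\rangle\le e^{bt^2|a-a'|_1/2r}.
\label{tilt}
\end{equation}

The effective interaction of two test charges $\pm t$ is given by
\[
e^{-V_{\text{eff}}/T}=[t(s_a-s_{a'});1].
\]
Fix $t_0>0$. Let $\delta_r$ be the largest difference between two values of this
quantity with the same $t\in[-t_0,t_0]$ and with both separations in the range
$2r\le|a-a'|\le20r$. We say that the gas {\it screens\/} if, for some $t_0>0$,
\begin{equation}
\limsup_{L\to\infty}\delta_r=O(r^{-p})\qquad\mbox{for every }p .
\label{screen}
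\end{equation}
This is a quantitative form of the usual statement that $V_{\text{eff}}$ becomes
constant at large distances. Constants may now also depend on $t_0$.

Take any rule of range $r$. Let each pair carry a unit flow from its vortex to its
antivortex, first horizontally and then vertically, and call the total flow $P$.
Then $\dv P=\rho-u$. The value $P_e$ on a bond $e$ depends only on sites within
distance $2r$ of both ends of $e$. Equation (\ref{mom}) shows that
$\langle P_e^4\rangle\le Cr^8$. We replace $P(\rho)$ by
$\frac12[P(\rho)-P(-\rho)]$, and $u$ likewise. This preserves the properties just
listed and does not increase $\langle|u_x|\rangle$. The observable
\[
F=J_e-P_e
\]
is then odd under charge conjugation, so that $[-\sigma;F]=-[\sigma;F]$.

Suppose that a mirror has the two positions $a$ and $c$ on one side, and that $F$
and $s_{a'}$ lie on the other side. Suppose further that $a$ and $c$ are at least
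$r$ away from the mirror, that each is within $20r$ of the images $\theta a$ and
$\theta c$, and that $|a'-\theta a'|\le30r$. Fix the flows $j$ on the bisected
bonds and integrate over each half separately. This gives
\[
[t(s_a-s_{a'});F]=\int\Psi_a(j)\,\Psi'(j)\,d\nu(j),
\]
where $\nu$ is a positive measure, $\Psi_a$ contains the charge $ts_a$, and $\Psi'$
contains $F$ and the charge $-ts_{a'}$. By the symmetry $\Theta$,
\[
\int\Psi_a\Psi_c\,d\nu=[t(s_a-s_{\theta c});1],\qquad
\int\Psi'^2d\nu=[t(s_{\theta a'}-s_{a'});F\,\Theta F].
\]
For $|t|\le t_0$ the first identity gives
$\int(\Psi_a-\Psi_c)^2d\nu\le2\delta_r$. The second expression is at most $Cr^4$.
To see this, use Eq.~(\ref{shift}) and H\"older's inequality, together with
Eqs.~(\ref{mom}), (\ref{energy}) and (\ref{tilt}). The Schwarz inequality now shows
that moving the test charge from $a$ to $c$ has little effect,
\begin{equation}
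\big|[t(s_a-s_{a'});F]-[t(s_c-s_{a'});F]\big|\le\eta,
\qquad\eta=Cr^2\delta_r^{1/2}.
\label{move}
\end{equation}
Since $t$ may have either sign, this applies to both test charges.

We start with the charge $t$ at the origin and the charge $-t$ at $(8r,8r)$, and
write $\sigma_1=s_0-s_{(8r,8r)}$. Let $e$ be any bond leaving the square
$Q=\{|x|\le4r\}$. Then $F$ depends only on the region $|x|\le6r$. Two kinds of
move satisfy the conditions for Eq.~(\ref{move}).

(i)~A charge at one of the four corners $(\pm8r,\pm8r)$ can be moved to an adjacent
corner, provided that the other charge is at the origin or at one of the two
remaining corners. We use the appropriate mirror $x_i=\pm(7r-\frac12)$.

(ii)~Suppose that $e$ lies on the right side of $Q$, so that $F$ depends only on
$x_1>2r$, and that the charge $-t$ is at one of the two right corners. Using the
mirror $x_1=r+\frac12$, the charge at the origin can be moved to the diagonally
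opposite corner. The other sides of $Q$ are treated by symmetry.

At most one move (i) and one move (ii) bring the charges to diagonally opposite
corners. Four further moves (i) rotate this arrangement by $180^\circ$, which
exchanges the charges. The exchange reverses the sign of $[\,\cdot\,;F]$, yet it
changes this quantity by at most $4\eta$. Its modulus at opposite corners is
therefore at most $2\eta$, and
\begin{equation}
|[t\sigma_1;J_e-P_e]|\le4\eta .
\end{equation}

We sum over the $4(8r+1)$ bonds leaving $Q$. In the presence of the test charges,
$\dv(J-P)=u+t\sigma_1$, so the total flux is $U+t$ with $U=\sum_{x\in Q}u_x$. Put
$Y=b(\rho,G\sigma_1)$. By Eqs.~(\ref{shift}) and (\ref{energy}), the function
\[
f(t)=\big\langle(U+t)\,e^{-tY}\big\rangle
\]
obeys
\begin{equation}
|f(t)|\le Cr^3\delta_r^{1/2}\qquad\mbox{for }-t_0\le t\le t_0 .
\label{cloud}
\end{equation}
Thus the unpaired vortices in $Q$ carry the entire screening charge $-t$.

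It remains to remove the test charges. The weight $e^{-tY}$ is unbounded, so we
continue to imaginary $t$. The function $f$ is entire. By Eqs.~(\ref{mom}) and
(\ref{tilt}) it is bounded by $Cr^2$ on any fixed disc. Let $s=(24b)^{-1/2}$ and
apply the two-constants theorem to the disc $|t|<1+t_0+s$, slit along
$[-t_0,t_0]$. It gives $|f(is)|\le Cr^3\delta_r^{\alpha/2}$, where $\alpha>0$ is
the harmonic measure of the slit seen from $is$. This exponent depends only on $b$
and $t_0$. The imaginary part of $f(is)$ is
$s\langle\cos sY\rangle-\langle U\sin sY\rangle$, and Eq.~(\ref{tilt}) gives
$\langle Y^2\rangle\le16b$. Hence
\begin{equation}
\langle|U|\rangle\ge s(1-8bs^2)-|f(is)|
\ge(54b)^{-1/2}-Cr^3\delta_r^{\alpha/2}.
\label{finite}
\end{equation}

This holds for every translate of $Q$. Averaging over the translates, we may
replace the left-hand side by $(8r+1)^2n_f(r)$. Odd $r$ are covered because $n_f$
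does not increase with $r$. Since $64\sqrt{54}<500$, we conclude that {\it if the
gas screens, then}
\begin{equation}
r^2n_f(r)\ge\frac{b^{-1/2}}{500}
\label{lower}
\end{equation}
for all sufficiently large $r$ and $L\ge L(r)$. No other condition on the
temperature or the core weight has been used.

For the Villain model, Eq.~(\ref{screen}) holds at every $T>T_c$, as we now check.
Poisson summation turns $[\sigma;1]$ into the mean of $e^{2\pi i(h,\sigma)}$ for
integer heights $h$ with the weight $\exp(-2\pi^2\|\nabla h\|^2/b)$. Lammers proved
that $T>T_c$ is exactly the range in which these heights are localized \cite{Lam2}.
In this range the measures with zero boundary values converge to an ergodic measure
$\mu_0$, in which $h_x$ has exponential tails and the covariance of $h_x$ and $h_y$
decays exponentially in $|x-y|$ \cite{Lam1}.

The height differences on the torus have the same limit. Indeed, their variance is
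at most $C\ln(2+|x-y|)$ by Gaussian domination (Ref.~\cite{KP}, Proposition~1.2).
Every limit point is thus a translation-invariant gradient Gibbs measure whose
ergodic components have zero slope and finite energy. In two dimensions there is
only one ergodic gradient Gibbs measure with these properties (Ref.~\cite{Shef},
Chapters 6 and 9).

The measure $\mu_0$ satisfies the FKG inequality, and $X=2\pi(h,s_a)$ and
$X'=2\pi(h,s_{a'})$ are increasing functions of $h$. Newman's inequality for such
variables \cite{New} gives
\[
\big|\mu_0(e^{it(X-X')})-\mu_0(e^{itX})\,\mu_0(e^{-itX'})\big|
\le t^2\,\mathrm{Cov}(X,X')\le Ct^2e^{-cr}
\]
for $|a-a'|\ge2r$. The product on the left does not depend on $a$ or $a'$. This
proves Eq.~(\ref{screen}) for any $t_0$.

\section{Enumeration of pairs at low temperature}
\label{sec:low}

At low temperature a rule close to that of Ref.~\cite{Timm} does much better than
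Eq.~(\ref{upper}). We form the smallest pairs first, in shells whose size doubles
at each stage. Similar schemes are used to decode topological memories \cite{BH}.

At stage $k=0,1,\ldots$ we use the four grids of squares of side $2^{k+1}$ that are
shifted against each other by $2^k$ along the axes. We treat these grids in turn.
In each square we go through the pairs of sites with $|x-y|\le2^k$ in a fixed order
and form as many vortex-antivortex pairs as possible. Any two such sites share a
square in one of the grids. After stage $k$, therefore, no unpaired vortex lies
within $2^k$ of an unpaired antivortex. The stages up to $k$ form a rule of range
$\sum_{j\le k}4\cdot2^{j+1}<2^{k+4}$. Let $H(\rho)$ be the number of particles that
it leaves unpaired.

We use the expansion of Fr\"ohlich and Spencer \cite{FS} in the form given by
Kharash and Peled (Ref.~\cite{KP}, Theorems 1.6, 2.2 and 2.3, where $\beta=1/b$).
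Assume $\lambda\le\Gamma$. We may take $\lambda$ to have finite support, because
the estimates are uniform and this cut-off can be removed at fixed $L$. Let $\mu$
be the measure with weight $e^{-\|\nabla\phi\|^2/2b}$ in which $\phi$ at one site is
uniform on $[-\pi,\pi)$. There are $b_0,c_1>0$, depending only on $\Gamma$, such
that the following holds for $b\ge b_0$. There is a finite convex combination
\begin{equation}
\prod_x\sum_n\lambda(n)e^{in\phi_x}
=\sum_{\mathcal N}c_{\mathcal N}\prod_{m\in\mathcal N}[1+K_m\cos(\phi,m)]
\label{FS1}
\end{equation}
with real $K_m$. Each $\mathcal N$ is a family of integer-valued multipoles $m$ with
disjoint supports, at most one of which is not neutral. Two neutral multipoles
with diameters $d_m,d_{m'}$ are at least $2^{16}\min(d_m,d_{m'})$ apart, in the
graph distance. For arbitrary phases $\vartheta_m$,
\begin{equation}
\int\prod_m\big[1+K_m\cos((\phi,m)+\vartheta_m)\big]d\mu
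=\int\prod_{m\text{ neutral}}\big[1+\zeta_m\cos((\phi,\bar m)+\vartheta_m)\big]d\mu ,
\label{FS2}
\end{equation}
where $\bar m$ and $\zeta_m$ are real, do not depend on the phases, and satisfy
\begin{equation}
|\zeta_m|\le\exp\big[-c_1b\big(\|m\|^2+\log_2(d_m+1)\big)\big].
\label{FS3}
\end{equation}
We increase $b_0$ so that $c_1b\ge1$, which ensures $|\zeta_m|\le\frac12$.

Write the left-hand side of Eq.~(\ref{FS2}) as
$\sum_\tau w_{\mathcal N}(\tau)\exp(i\sum_m\tau_m\vartheta_m)$ with
$\tau_m\in\{0,\pm1\}$. A non-neutral multipole contributes only with $\tau_m=0$.
The integral of $e^{i(\phi,\rho)}$ is the Coulomb factor in Eq.~(\ref{weight}), so
comparison of Fourier coefficients in Eq.~(\ref{FS1}) gives
\begin{equation}
\langle H\rangle=
\frac{\sum_{\mathcal N}c_{\mathcal N}\sum_\tau w_{\mathcal N}(\tau)\,H(\sum_m\tau_mm)}
{\sum_{\mathcal N}c_{\mathcal N}Z_{\mathcal N}},\qquad
Z_{\mathcal N}=\sum_\tau w_{\mathcal N}(\tau).
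\label{avH}
\end{equation}
By Eq.~(\ref{FS2}), $Z_{\mathcal N}>0$. The same equation bounds the total weight
with a given $\tau_m=\pm1$,
\begin{equation}
\Big|\sum_{\tau:\,\tau_m=\pm1}w_{\mathcal N}(\tau)\Big|
\le\frac{|\zeta_m|}{2(1-|\zeta_m|)}\,Z_{\mathcal N}\le|\zeta_m|\,Z_{\mathcal N},
\label{marg}
\end{equation}
separately for each sign.

The rule does not know the multipoles, but it respects them. Suppose that before
stage $j$ no pair joins two multipoles and all multipoles with $d_m\le2^{j-1}$ are
fully paired. This is true for $j=0$. The remaining multipoles are more than $2^j$
apart, so stage $j$ acts on each of them as if the others were absent. The unpaired
part of each multipole stays neutral. If $d_m\le2^j$, this part is empty after
stage $j$, since otherwise a further pair could be formed. By induction,
\[
H\Big(\sum_m\tau_mm\Big)=\sum_{m:\,d_m>2^k}H(\tau_mm),\qquad
0\le H(\pm m)\le\|m\|^2 .
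\]

Because $H$ is exactly additive, the signs of the individual $w_{\mathcal N}(\tau)$
do not matter. We insert Eqs.~(\ref{marg}) and (\ref{FS3}) into Eq.~(\ref{avH}).
Each family contains at most $L^2/2$ neutral multipoles, and
$\|m\|^2e^{-\|m\|^2}\le1$. This gives $\langle H\rangle\le L^2e^{-c_1bk}$. Choosing
the largest $k$ with $2^{k+4}\le r$, we find
\begin{equation}
n_f(r)\le(32/r)^{\kappa b},\qquad\kappa=c_1/\ln2,
\label{low}
\end{equation}
for $b\ge b_0$ and $r\ge32$.

\section{Discussion of the bounds}
\label{sec:disc}

In analogy with Eq.~(\ref{timm}) we define the fugacity of free vortices by
$y_f^2(r)=r^2n_f(r)/2\pi$. Equations (\ref{upper}), (\ref{lower}) and (\ref{low})
then read
\begin{align}
2\pi y_f^2&\le128+32\sqrt{T/2\pi q^2}&&\mbox{always},\label{R1}\\
2\pi y_f^2&\ge\tfrac1{500}\sqrt{T/2\pi q^2}&&\mbox{at large $r$, if the gas screens},
\label{R2}\\
y_f^2&\le C\,r^{\,2-2\pi\kappa q^2/T}&&\mbox{at low temperature}.\label{R3}
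\end{align}
The first two hold for every core weight, including the hard-core gas at arbitrary
activity. The numerical constants have not been optimized. For the Villain model,
Eq.~(\ref{R2}) holds at all $T>T_c$. Since $T_c/q^2$ is a positive number, the
constant term in Eq.~(\ref{R1}) can then be absorbed, and Eq.~(\ref{main}) follows.

Two features of the theory of Ref.~\cite{Timm} are thereby confirmed for the
optimal local rule. The fugacity is bounded without any cut-off, and it stays away
from zero in the high-temperature phase. The second feature is remarkable because
correlations decay exponentially there \cite{DL}: the unpaired density nevertheless
follows a power law at arbitrarily large $r$. The amplitude in Eq.~(\ref{timm}) is
not confirmed. No rule whose range is a fixed multiple of the pair size can leave a
temperature-independent amplitude in the Villain model. The proofs show where the
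factor $\sqrt T/q$ comes from. It is the typical size of the smoothed vorticity in a
cell, which in two dimensions does not depend on the size of the cell.

The smallest-first rule of Sec.~\ref{sec:low} distinguishes the two regimes by
itself. After stage $k$ it leaves exactly those particles that end up in pairs
larger than $2^k$. In a screening phase their density is at least $c\,4^{-k}$ for
large $k$, so the mean square pair size diverges with the system size. At
sufficiently low temperature this mean square is bounded. By contrast,
Eq.~(\ref{global}) shows that distances alone do not reveal the transition. At any
temperature, almost all vortices have partners nearby. What fails above $T_c$ is the
possibility of finding these partners locally.

Several questions remain open. For core weights other than that of the Villain
model, screening in the sense of Eq.~(\ref{screen}) is a hypothesis. Between the
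range of Eq.~(\ref{R3}) and $T_c$ we have only Eq.~(\ref{R1}); we expect
$y_f\to0$ there but have not proved it. The bound (\ref{R1}) is obtained with the
rule of Sec.~\ref{sec:geo} and is not asserted for the smallest-first rule. If
pairs are ordered by their exact length rather than in shells, the lower bound is
also weaker. Treating the displacement vectors of length at most $R$ one after
another gives a rule of range $O(R^3)$, for which Eq.~(\ref{lower}) yields only an
unpaired density of at least $cR^{-6}$. Finally, nothing is claimed about the order
of the transition.

In summary, the density of free vortices can be defined at arbitrary vortex
density without choosing a particular pairing rule. So defined, it decays faster
than $r^{-2}$ at low temperature, and it is of the exact order
$\sqrt T/(q\,r^2)$ throughout the high-temperature phase of the Villain model.

\end{document}
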